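\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IM}{\mathbb M}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IR}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\bf Coalescing random walks and the Bouchaud trap model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A classical theorem of \cite{BG} says that the density of coalescing random walks on $\IZ^d$, $d\geq2$, is asymptotic to $1/S(t)$, where $S(t)$ is the mean number of sites visited by one walk. Mean field calculations and simulations suggest that a rule of this kind survives in a landscape of deep traps, where the walks are subdiffusive and never equilibrate. We prove that it does, with constant exactly one, in every dimension $d\geq 2$ and for every distribution of i.i.d.\ trap depths in $[1,\infty)$. No moment or regular variation hypothesis is needed, and the error is uniform in the distribution. For the Bouchaud trap model this gives explicit asymptotics, with a logarithmic correction in the plane. We also show that coalescence does not change the environment seen by a typical particle, and that cluster sizes in the dual voter model are asymptotically exponential.

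\medskip
\noindent{\bf MSC 2020 Subject Classification:} Primary: 60K35, 60K37. Secondary: 60J27, 82C44.
\end{abstract}

\tableofcontents

\section{Background}

This paper concerns the effect of strong disorder on the simplest diffusion-limited reaction. Particles walk on $\IZ^d$ and merge when they meet, but each site holds its occupant for a time whose mean, the depth of the site, is random and fixed once and for all. We ask how fast the density decays and where the survivors are found. By duality the first question also has a genetic reading: how long does the family of a single mutant persist when the rate of replacement varies wildly from site to site?

Without disorder the answer is classical. Building on the moment calculations of \cite{Saw}, \cite{BG} showed that the density is asymptotic to $\log t/(\pi t)$ if $d=2$ and to $1/(\gamma_dt)$ if $d\geq3$, where $\gamma_d$ is the escape probability of simple random walk. In both cases this is the reciprocal of the mean range $S(t)$ of one walk. \cite{Arr} identified the limiting point process, and \cite{BK} developed an approach through a rate equation. \cite{HLYZ} obtained exact asymptotics on transient unimodular transitive graphs and on certain random graphs of bounded degree. In all of these settings counting measure is invariant for a single walk, so that independent particles started one per site are already in equilibrium.

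In the trap model of \cite{Bou} the invariant measure is given by the depths instead. When these have infinite mean the walk ages: at time $t$ it typically sits in a trap whose depth grows with $t$. A single walk is well understood; see \cite{BCM} and \cite{BC} for $d\geq2$. The associated voter model was studied on the line by \cite{FIN}, and on the complete graph by \cite{HM}.

The density of reacting walks among traps was considered by \cite{SYRL}. They analysed a mean field model with power law depths, compared it with simulations on the three-dimensional lattice and with the rule that the density should scale as $1/S(t)$, and asked whether the reaction alters the distribution of the particles among the traps. To our knowledge, the lattice problem has not been solved rigorously in any dimension $d\geq2$. We solve it here for all $d\geq 2$ and all laws of the depths.

There are two obstacles. First, with heavy tails a typical particle is immobile, and it may encounter a positive fraction of all its collision partners on falling into a single trap. Collisions therefore do not average out along its path. We deal with this by choosing which member of a colliding pair survives. The freedom to make such a choice is familiar, see for example \cite{Oli}; our rule is designed so that every particle runs the same risk, whatever its path. Second, the survivors occupy a vanishing fraction of the sites and might hide in atypical parts of the landscape. We exclude this with a Lyapunov function for the voter model which works in every environment.

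Section~\ref{sec:results} contains the definitions, the results and a heuristic explanation, and Section~\ref{sec:walks} collects estimates for independent walks. In Section~\ref{sec:limit} we identify the limit from a sparse initial condition, postponing two key estimates to Section~\ref{sec:key}. The bound which allows us to start from all of $\IZ^d$ is proved in Section~\ref{sec:bound}, and Section~\ref{sec:end} completes the proofs.

\section{Definitions and statement of results}\label{sec:results}

\subsection{The trap model}

Fix $d\geq2$ and let $\tau=(\tau_x)_{x\in\IZ^d}$ be i.i.d.\ with values in $[1,\infty)$. We write $P,E$ for probability and expectation given $\tau$, and $\IP,\IE$ when $\tau$ is averaged too. Let $Z$ be the rate one simple random walk, $\Delta$ its generator, and $\ell_k(z)$ the time that it spends at $z$ during $[0,k]$.

\begin{defn}[Trap walk]
The \emph{trap walk} $X$ jumps from $x$ at rate $1/\tau_x$ to a uniformly chosen neighbour. Its \emph{clock} is $T_t=T^X_t=\int_0^t\dd s/\tau_{X_s}$. Thus $X_t=Z_{T_t}$, where $Z$ is independent of $\tau$ and $T$ is the inverse of $k\mapsto\sum_z\ell_k(z)\tau_z$. We set
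\[
S(t)=\IE\,\#\{X_s:s\leq t\},\qquad u_t(x)=\sum_yP_y(X_t=x).
\]
\end{defn}

The function $u_t$ is the mean density of independent walks started one per site. We shall often use \emph{mass transport}: $\IE\sum_yF(0,y)=\IE\sum_yF(y,0)$ for any nonnegative $F$ whose law is invariant under simultaneous shifts. It shows that $\IE u_t(0)=1$, and that $u_t(0)$ is the Radon--Nikodym derivative of the law of the environment seen from $X_t$.

\subsection{Coalescing walks and the voter model}

At each site $x$, at rate $1/\tau_x$, draw an arrow to a uniformly chosen neighbour. A particle at $x$ follows the first arrow out of $x$. Particles then move as independent trap walks until they meet, and together afterwards.

\begin{defn}[Coalescing trap walks]
Start one particle at every site. Let $\eta_t$ be the set of occupied sites at time $t$, and $N_t$ the number of initial particles that are then at the origin. The \emph{density} is $\rho(t)=\IP(0\in\eta_t)=\IP(N_t>0)$.
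\end{defn}

By the ergodic theorem, $\rho(t)$ is almost surely the spatial density of $\eta_t$. Reading the arrows backwards gives the \emph{voter model} $\xi^A$, started from a finite set $A$, in which $x$ copies a random neighbour at rate $1/\tau_x$. For fixed $t$, the set of sites whose particles lie in $A$ at time $t$ has the law of $\xi^A_t$. In particular
\begin{equation}\label{duality}
P(x\in\eta_t)=P(\xi_t^{\{x\}}\neq\emptyset),\qquad E|\xi^{\{x\}}_t|=u_t(x).
\end{equation}

\subsection{Main results}

\begin{thm}\label{main}
Let $d\geq2$. Take any sequence of laws for $\tau_0$ and of times $t$ along which $S(t)\to\infty$. Then
\begin{enumerate}
\item $S(t)\rho(t)\to1$;
\item $\IE\,\big|S(t)P(0\in\eta_t)-u_t(0)\big|\to0$;
\item under $\IP(\,\cdot\mid N_t>0)$, the variable $N_t/S(t)$ converges in law to an exponential variable of mean one.
\end{enumerate}
In particular, these statements hold as $t\to\infty$ for every fixed law.
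\end{thm}

Since the law may vary along the sequence, the errors are bounded by a function of $S(t)$ and $d$ alone. Part~2 says that the environment seen from a typical survivor and the environment seen from a free walk are close in total variation. The theorem fails in $d=1$, where $S(t)\rho(t)\to\sqrt8/\pi$ for $\tau\equiv1$.

\begin{corollary}[Bouchaud's model]\label{bouchaud}
Suppose that $\IP(\tau_0>x)\sim x^{-\alpha}$ as $x\to\infty$, with $0<\alpha<1$. Then
\[
\rho(t)\sim\Gamma(1-\alpha)\Gamma(1+\alpha)^2\times
\begin{cases}
\Big(\dfrac{\alpha\log t}{\pi t}\Big)^{\alpha}&\text{if }d=2,\\[3mm]
(\gamma_dt)^{-\alpha}&\text{if }d\geq3.
\end{cases}
\]
\end{corollary}

\begin{corollary}\label{annihilating}
Occupy the sites independently with a fixed probability $p\in(0,1)$. In the setting of Theorem~\ref{main}, the density is asymptotic to $1/S(t)$ if particles coalesce, and to $1/(2S(t))$ if they annihilate in pairs.
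\end{corollary}

One ingredient needs no randomness in the landscape. Let $p_k(z)$ be the transition function of $Z$ and $G_k=\int_0^kp_j\dd j$.

\begin{thm}\label{apriori}
There is an absolute constant $C$ such that for every $\tau\in[1,\infty)^{\IZ^d}$, every $x$ and all $t,k>0$,
\[
P(x\in\eta_t)\leq CG_k(0)\frac{\tau_x}{t}+Cp_k(0)\sum_{j\geq1}4^{-j}\,\bar u_j(x),
\]
where $\bar u_j(x)$ is the average of $u_s(x)$ over $s\in[2^{-j}t,2^{1-j}t]$. If $d\geq3$, then $P(x\in\eta_t)\leq C\tau_x/(\gamma_dt)$.
\end{thm}

\subsection{Heuristics}

Take $d\geq3$ and suppose, as in the mean field model of \cite{SYRL}, that new particles arrive at every site at a common rate $j(t)$. A particle escapes from a site of depth $\tau$ at the effective rate $\gamma_d/\tau$, so the probability $f$ that such a site is occupied satisfies
\[
\partial_tf=j-\frac{\gamma_d}{\tau}f-jf,\qquad j=\gamma_d\,\IE[f/\tau].
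\]
The loss term $jf$ is the same multiple of $f$ at every depth. Hence $f/\rho$ solves the equation for independent particles, for which the arrival rate is $S'(t)$. It follows that $j=\rho S'$ and $\rho'=-\rho^2S'$, so that $\rho\approx1/S$.

In this calculation the newcomer removes the resident. On the lattice, two nearby particles may both make many steps before they meet, and we need a robust notion of newcomer. The difference of two trap walks is a simple random walk run with the sum of their clocks, whatever the environment. We shall look at the last stretch of this joint clock before the meeting, and let each particle survive with probability equal to its share of that stretch. A particle is then removed at a rate determined by the number of steps that the \emph{other} particles make in a large region around it. That number obeys a law of large numbers.

\section{Estimates for independent walks}\label{sec:walks}

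Constants $c,C$ depend only on $d$ unless indicated, and $*$ is convolution on $\IZ^d$.

\subsection{Simple random walk}

Let $H$ be the hitting time of $0$ by $Z$. Put $h_k(z)=P_z(H\leq k)$, and let $r(k)=\sum_zh_k(z)$ be the mean range. Let $\gamma(k)=P_z(H>k)$ for $|z|=1$. Decomposing at the last and at the first visit to $0$ gives
\begin{equation}\label{lastexit}
r(k)=1+\int_0^k\gamma(j)\dd j,\qquad \gamma(k)G_k\leq h_k,\qquad G_k\leq G_k(0)h_k .
\end{equation}
We use the following standard facts; see \cite{LL}. The function $\gamma$ decreases to $\gamma_d>0$ if $d\geq3$, and $\gamma(k)\sim\pi/\log k$ if $d=2$. In both cases $\gamma$ is slowly varying, $\gamma(k)G_k(0)\to1$, and
\begin{equation}\label{small}
r(k)\sim k\gamma(k)=o(k^{d/2}).
\end{equation}
The local central limit theorem holds, and $p_k(z)\leq Ck^{-d/2}e^{-c|z|/\sqrt k}$ for $k\geq1$. The range of $Z$ at time $k$ has second moment at most $2r(k)^2$, and its ratio to $r(k)$ tends to one in probability \citep{DE}. By the strong Markov property,
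\begin{equation}\label{stopping}
E_z[h_k(Z_U);U\leq j]\leq h_{k+j}(z)\quad\text{for every stopping time }U.
\end{equation}

\subsection{One trap walk}

Define
\[
n(t)=\IE T_t,\qquad\sigma(t)=n(t)\gamma(n(t)),\qquad v_t(x)=u_t(x)/\tau_x .
\]
Thus $n(t)$ is the mean number of steps, and $v_t(x)$ is the rate at which independent walks leave $x$.

\begin{lemma}\label{concave}
The function $n$ is strictly increasing and concave, and $\IE[u_s(0)v_s(0)]\leq n(s)/s$.
\end{lemma}
\begin{proof}
The walk is reversible with respect to $\tau$, so $v_s(x)=E_x[1/\tau_{X_s}]$ and $n'(s)=\IE v_s(0)\in(0,1]$. Mass transport gives $\IE[\tau_0v_s(0)v_{s'}(0)]=n'(s+s')$. By the Cauchy--Schwarz inequality $n'$ is log-convex. Being bounded, it is nonincreasing, and so $n'(2s)\leq n(s)/s$.
\end{proof}

From now on we work along a sequence as in Theorem~\ref{main}, and abbreviate
\[
n=n(t),\qquad\gamma=\gamma(n),\qquad\sigma=n\gamma .
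\]
Since $S(t)\leq1+n$, we have $n\to\infty$, and this is all that we shall use about the sequence. Inequalities are asserted for large $n$.

\begin{lemma}\label{clock}
We have $S(t)\sim\sigma$. Moreover, for all $L\geq1$,
\[
\IE\min(\sigma,n\tau_0/t)\leq C,\qquad \IP(T_t>Ln\mid\tau_0)\leq Ce^{-cL^{1/4}} .
\]
\end{lemma}
\begin{proof}
Let $\beta(k)=k\,\IE\min(\gamma(k),\tau_0/t)$. This function is continuous, at most $k$, and unbounded, so $\beta(k_0)=1$ for some $k_0\geq1$. Monotonicity and slow variation of $\gamma$ give
\begin{equation}\label{beta}
\beta(k)\leq C\quad(1\leq k\leq k_0),\qquad c(k/k_0)^{1/2}\leq\beta(k)\leq k/k_0\quad(k\geq k_0).
\end{equation}

Consider a stretch of $Z$ of duration $k\geq1$. We have $\sum_z\ell_k(z)=k$ and $E\sum_z\ell_k(z)^2\leq2kG_k(0)\leq2k/\gamma(k)$. With probability at least $1/2$, therefore, the sum of squares is at most $8k/\gamma(k)$ and the range is at most $Ck\gamma(k)$. On this event, sites with local time below $c/\gamma(k)$ account for at most $k/2$, so by Cauchy--Schwarz there are at least $k\gamma(k)/32$ other sites.

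Now cut $[0,j^2k_0]$ into $j$ stretches of duration $k=jk_0$. Except with probability $2^{-j}$, one of them provides such a set $B$ of sites. If $T_t>j^2k_0$, then $\sum_{z\in B\setminus\{0\}}\min(1,\tau_z/(\gamma(k)t))\leq C$. Given $Z$ and $\tau_0$, this is a sum of independent $[0,1]$-valued variables with mean at least $\beta(k)/32-1$. Chernoff's bound and \eqref{beta} yield
\begin{equation}\label{tail}
\IP(T_t>j^2k_0\mid\tau_0)\leq Ce^{-c\sqrt j}.
\end{equation}
Hence $n\leq Ck_0$. By \eqref{beta}, $\beta(n)\leq C$, which is the first inequality.

For $\ell,x\geq0$ and $g>0$,
\begin{equation}\label{elementary}
\min(1,\ell x)\leq(g^{-1}\ind_{\{\ell>0\}}+\ell)\min(g,x).
\end{equation}
Taking $g=\gamma(k_0)$ and $k=k_0/5$, and noting that $k_0\to\infty$, we find
\[
\IP(T_t<k)\leq\sum_z\IE\min(1,\ell_k(z)\tau_z/t)\leq\frac{r(k)/\gamma(k_0)+k}{k_0}\leq\frac12 .
\]
Thus $n\geq k_0/10$, and the second inequality follows from \eqref{tail}.

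Finally, the range of $Z$ at time $an$, divided by $\sigma$, tends to $a$ in probability. By monotonicity this is locally uniform in $a$. So the range of $X$ divided by $\sigma$ differs from $T_t/n$ by a term tending to zero in probability. Both are uniformly integrable, by the tail bound and the second moment bound for the range. Hence $S(t)/\sigma\to1$.
\end{proof}

\subsection{Two trap walks}

Let $X,Y$ be independent trap walks in the same environment. Every jump of $X-Y$ is uniform among the unit vectors, whichever walk makes it. Therefore $X-Y$ is a rate one simple random walk run with the \emph{joint clock} $T^X+T^Y$. This remains true if either walk is frozen for a while.

\begin{lemma}\label{cloud}
Fix $\tau$ and $k>0$. Let $\nu$ be a measure on $\IZ^d\times[0,\infty)$ with spatial marginal $\bar\nu$. For each $(y,s)$ let $Y$ be a trap walk started from $y$ at time $s$, and let $X$ be an independent trap walk started from $x$. Remove each walk once its clock exceeds $k$, and set $M=\int P(Y\text{ meets }X\mid X)\,\nu(\mathrm dy,\mathrm ds)$. Then
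\[
EM\leq h_{2k}*\bar\nu(x),\qquad EM^2\leq2\|h_{2k}*\bar\nu\|_\infty^2 .
\]
\end{lemma}
\begin{proof}
Freeze each walk until its starting time. A meeting must occur before the joint clock exceeds $2k$, which gives the first bound. For the second, write $M^2$ using two independent walks $Y,Y'$. At the cost of a factor two, suppose that $Y$ is the first to meet $X$, at time $\zeta$. Condition on $X$ and $Y$ up to $\zeta$. Run $Y'$ alone until time $\zeta$, with $X$ held at $X_\zeta$, and then run both. Their difference is a simple random walk started from $y'-X_\zeta$, with at most $2k$ units of clock available. So the second meeting has conditional probability at most $h_{2k}(y'-X_\zeta)$. Now integrate.
\end{proof}

\section{Identifying the limit from a sparse initial condition}\label{sec:limit}

For $a\in[0,1]$ define $s(a)$ by $n(s(a))=an$. A \emph{window} is an interval $I=[s(a),s(a')]$ with $a<a'$ fixed, and we write $|I|=a'-a$.

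We need two kinds of tagged walk. Let $w$ denote either of the weights
\[
w_x=1\qquad\text{or}\qquad w_x=w_x^*:=\min(\sigma,n\tau_x/t).
\]
In both cases $w_x$ is a function of $\tau_x$, $w\leq\sigma$ and $\IE w_0\leq C$. Define measures on $(\tau,X)$ and $(\tau,X,Y)$ by
\[
\IQ_w[F]=\IE\big[w_0E_0F\big],\qquad
\IM_w[F]=\frac1\sigma\,\IE\Big[w_0\sum_yE_{0,y}[F;\ X\text{ and }Y\text{ meet in }[0,t]]\Big].
\]
Functions of the environment and of paths are always taken to be invariant under simultaneous shifts.

\subsection{Two key estimates}

The next two results are proved in Section~\ref{sec:key}. The first says that rare walks take part in few meetings.

\begin{lemma}\label{UI}
We have $\IM_w[1]\leq C$. For every $\eps>0$ there is $\delta>0$ such that $\IM_w[F]\leq\eps$ whenever $0\leq F\leq1$ and either $F=F(\tau,X)$ with $\IQ_w[F]\leq\delta$, or $F=F(\tau,Y)$ with $\IQ_1[F]\leq\delta$.
\end{lemma}

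The second supplies the survival rule. One should read $\chi(Y,X)$ as the probability that $Y$ removes $X$.

\begin{propn}\label{rule}
Let $I=[s,s']$ be a window. There are functions $0\leq\chi'\leq\chi\leq1$ of $\tau$ and of two paths restricted to $I$ with the following properties, for both choices of $w$.
\begin{enumerate}
\item $\chi(Y,X)+\chi(X,Y)$ is the indicator that $X_s\neq Y_s$ and the paths meet in $I$. On this event $\chi$ depends on the paths only up to their first meeting in $I$.
\item Let $\Lambda(X)=\sum_yu_s(y)E[\chi(Y,X)\mid X,\,Y_s=y]$. Then
\[
\IQ_1\big[\,\big|\Lambda/\sigma-|I|\big|\,\big]\to0,\qquad\IQ_w\big[(|I|-\Lambda/\sigma)^+\big]\to0 .
\]
\item $\IM_w[\chi-\chi']\to0$, and $\sup_{\tau,x,y}E[\chi'(Y,X)\mid X_s=x,Y_s=y]\to0$.
\end{enumerate}
\end{propn}

\subsection{The density}

Fix $\lambda>0$ and put $q=\lambda/\sigma$. Let $\eta^q$ be the coalescing system in which sites are initially occupied independently with probability $1-e^{-q}$. Write $f_s(x_1,\dots,x_j)=P(x_1,\dots,x_j\in\eta_s^q)$. For distinct sites,
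\begin{equation}\label{correlations}
f_s(x_1,\dots,x_j)\leq\prod_iqu_s(x_i),\qquad f_s(x,y)\leq f_s(x)f_s(y).
\end{equation}
The first bound is a union bound over initial particles whose paths do not meet. The second is the negative correlation inequality of \citet[Lemma~1]{Arr}, whose proof does not need constant rates. Indeed, $F_s(A)=E\exp(-q|\xi^A_s|)$ is the probability that $\eta^q_s$ misses $A$. Voter models started from disjoint sets $A,B$ and driven by the same arrows stay disjoint, and they jump together only when one gains a site that the other loses. Since $F_s$ is decreasing, $F_{s-r}(\xi_r^A)F_{s-r}(\xi^B_r)$ is a supermartingale in $r$, so $F_s(A\cup B)\leq F_s(A)F_s(B)$. As in \cite{BK}, we use negative correlation to control variances.

\begin{propn}\label{sparse}
For rational $a\in[0,1]$,
\[
\IE\Big|f_{s(a)}(0)-\frac{q\,u_{s(a)}(0)}{1+\lambda a}\Big|=o(q).
\]
\end{propn}
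\begin{proof}
Fix an integer $K>\lambda$ and set $\eps=\lambda/K$ and $s_i=s(i/K)$. Define
\[
\varpi_0=1,\quad\varpi_{i+1}=\varpi_i-\eps\varpi_i^2,\qquad e_0=0,\quad e_{i+1}=(1+2\eps)e_i+6\eps^2 .
\]
We show by induction that
\begin{equation}\label{induction}
|f_{s_i}-q\varpi_iu_{s_i}|\leq(e_i+b_i)\,qu_{s_i},
\end{equation}
for a stationary field $0\leq b_i\leq1$ with $\IE[b_i(0)u_{s_i}(0)]\to0$. Both $e_i$ and $|\varpi_i-(1+i\eps)^{-1}|$ are at most $C_\lambda/K$, so the proposition then follows on letting $K\to\infty$. The case $i=0$ is clear. We call a stationary field \emph{negligible} if its absolute value has mean $o(q)$.

Let $I=[s,s']=[s_i,s_{i+1}]$. Give the particles of $\eta_s^q$ independent paths on $I$. For each pair of paths that meet, declare $Y\to X$ with probability $\chi(Y,X)$ and $X\to Y$ otherwise, independently for different pairs. If $Y\to X$ and both are present at their first meeting, remove $X$ then. The choice depends only on the past, so the remaining particles are coalescing trap walks. Strictly, we do this for the particles in a finite box and let the box increase in the inequalities that follow.

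Call a path \emph{good} if $q\Lambda\leq2\eps$. By Proposition~\ref{rule}, the other paths have $\IQ_1$-measure $o(1)$. Let $D$ be the number of good $Y$ with $Y\to X$. If $Y\to X$ and nothing points to $Y$, then $X$ is removed. Hence
\[
\ind_{\{X\text{ good}\}}\Big(D-\binom D2-\#\{(Y',Y):Y'\to Y\to X,\ Y\text{ good}\}\Big)
\leq\ind_{\{X\text{ removed}\}}\leq\#\{Y:Y\to X\}.
\]
Sum over paths $X$ ending at $z$ and take expectations. By \eqref{correlations}, the two subtracted terms contribute at most $(2\eps^2+4\eps^2)qu_{s'}(z)$. By Lemma~\ref{UI}, pairs in which $X$ or $Y$ is not good make a negligible contribution. Writing $g_z(x,y)=E[\chi(Y,X);X_{s'}=z\mid X_s=x,Y_s=y]$, we obtain
\begin{equation}\label{onestep}
\Big|f_{s'}(z)-\sum_xf_s(x)P_x(X_{s'-s}=z)+\sum_{x\neq y}f_s(x,y)g_z(x,y)\Big|\leq6\eps^2qu_{s'}(z)+\text{negligible}.
\end{equation}

Next we replace $f_s(x,y)$ by $f_s(x)f_s(y)$. The difference $\psi(x,y)=f_s(x)f_s(y)-f_s(x,y)$ lies in $[0,q^2u_s(x)u_s(y)]$. The number of particles in a box $B$ has nonnegative variance, so $\sum_{x\neq y\in B}\psi(x,y)\leq\sum_{x\in B}f_s(x)$. Averaging over $\tau$ and letting $B$ increase gives $\IE\sum_{y\neq0}\psi(0,y)\leq q$. The mean error in the replacement is therefore at most
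\[
q\lambda\,\IM_1[\chi-\chi']+q\sup_{\tau,x,y}E[\chi'\mid X_s=x,Y_s=y]=o(q).
\]

By \eqref{induction},
\[
|f_s(x)f_s(y)-q^2\varpi_i^2u_s(x)u_s(y)|\leq(2e_i+b_i(x)+b_i(y))\,q^2u_s(x)u_s(y),
\]
and the terms containing $b_i$ contribute negligibly, again by Lemma~\ref{UI}. Finally, part~2 of Proposition~\ref{rule} shows that $q^2\sum_{x\neq y}u_s(x)u_s(y)g_z(x,y)$ differs negligibly from $\eps qu_{s'}(z)$. Substituting in \eqref{onestep} gives $|f_{s'}-q\varpi_{i+1}u_{s'}|\leq e_{i+1}qu_{s'}$ up to a negligible field. This is \eqref{induction} for $i+1$.
\end{proof}

\subsection{The chance of avoiding the system}

\begin{propn}\label{avoid}
Let $X$ be independent of $\eta^q$ given $\tau$, and let $U$ be the event that $X_s\notin\eta^q_s$ for all $s\leq t$. Then $\limsup\IQ_{w^*}(U)\leq C/(1+\lambda)$.
\end{propn}
\begin{proof}
Keep the notation of the last proof, write $\IQ=\IQ_{w^*}$, and let $U_i$ be the event of avoidance up to $s_i$. On $I=[s,s']=[s_i,s_{i+1}]$ construct $\eta^q$ as before. Mark each of its paths $Y$ independently with probability
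\[
\chi''(Y,X)=\chi'(Y,X)\,\ind_{\{Y\text{ good}\}}\min\Big(1,\frac{\eps}{q\Lambda(X)}\Big).
\]
The quantity $q\sum_yu_s(y)E[\chi''\mid X,Y_s=y]$ is at most $\eps$. By Lemma~\ref{UI} and Proposition~\ref{rule}, it differs from $\eps$ by $o(1)$ in $L^1(\IQ)$.

If some $Y$ is marked and nothing points to it, then $U_{i+1}$ fails. The same counting inequality as before, with \eqref{correlations}, gives
\[
\IQ(U_i\setminus U_{i+1})\geq\IQ[V;U_i]-C\eps^2,\qquad V=\sum_{y\in\eta_s^q}g(X_s,y),
\]
where $g(x,y)=E[\chi''\mid X_s=x,Y_s=y]$. Given $\tau$ and $X_s$, the variance of $V$ is at most $\eps\sup g=o(1)$, by negative correlation. Its conditional mean is $\sum_yf_s(y)g(X_s,y)$, which by Proposition~\ref{sparse} and Lemma~\ref{UI} differs from $\eps/(1+i\eps)$ by $o(1)$ in $L^1(\IQ)$. Thus
\[
\IQ(U_{i+1})\leq\frac{1+(i-1)\eps}{1+i\eps}\,\IQ(U_i)+C\eps^2+o(1).
\]
The product of the factors is $(1-\eps)/(1+\lambda-\eps)$. Since $\IQ[1]\leq C$, we conclude by letting $K\to\infty$.
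\end{proof}

\section{A bound in every environment}\label{sec:bound}

\begin{proof}[Proof of Theorem~\ref{apriori}]
Put $g=G_k(0)$. For a finite set $\xi$ define
\[
\mu=\sum_{y\in\xi}\tau_y,\qquad W=\sum_{y,z\in\xi}\tau_y\tau_z\Big(1-\frac{G_k(y-z)}g\Big),\qquad\Psi=\mu^{1/2}-\frac{W}{36\,\mu^{3/2}},
\]
with $\Psi(\emptyset)=0$. Then $0\leq W\leq\mu^2$ and $0\leq\Psi\leq\mu^{1/2}$. Let $\cL$ be the generator of the voter model. The drift of $\ind_\xi(y)$ is $\tau_y^{-1}\Delta\ind_\xi(y)$, the diagonal terms of $W$ vanish, and $\Delta G_k=p_k-\ind_{\{0\}}$. Summation by parts gives
\begin{equation}\label{drift}
\cL\mu=0,\qquad\cL W=\frac2g\sum_{y\in\xi}\tau_y\Big(1-\sum_{z\in\xi}p_k(y-z)\Big)\geq\frac\mu g\,\ind_{\{|\xi|p_k(0)\leq1/2\}} .
\end{equation}

We claim that every increment of $\Psi$ is at most its linearisation in $(\mu,W)$. A flip takes $(\mu,W)$ to $(\mu',W')$ with $|W'-W|\leq2\mu|\mu'-\mu|$. By homogeneity, suppose that $\mu=1$ and $\mu'=1+a$. The increment minus its linearisation is
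\[
\Big[\sqrt{1+a}-1-\frac a2\Big]+\frac1{36}\Big[W'\big(1-(1+a)^{-3/2}\big)-\frac32Wa\Big],
\]
where the term in $W'$ is absent if $a=-1$. The first bracket equals $-a^2/(2(1+\sqrt{1+a})^2)$, which is at most $-\min(a^2,|a|)/12$. By convexity, the second is at most $\frac32a(W'-W)\leq3a^2$. For $a\geq1$ it is also at most $W'\leq3a$. This proves the claim, and \eqref{drift} gives, for $\xi\neq\emptyset$,
\[
\cL\Psi\leq-\frac{\mu^{-1/2}}{36g}\,\ind_{\{|\xi|p_k(0)\leq1/2\}} .
\]

Start from $\{x\}$. Let $\phi(s)=P(\xi_s\neq\emptyset)$ and $A_r=\{0<|\xi_r|p_k(0)\leq1/2\}$. By localisation, $E\mu_r\leq\tau_x$ and
\[
\int_s^{2s}E[\mu_r^{-1/2};A_r]\dd r\leq36g\,E\mu_s^{1/2}\leq36g\sqrt{\tau_x\phi(s)}.
\]
H\"older's inequality gives $P(A_r)\leq E[\mu_r^{-1/2};A_r]^{2/3}\tau_x^{1/3}$. By \eqref{duality} and Markov's inequality, $\phi(r)\leq P(A_r)+2p_k(0)u_r(x)$. Average over $r\in[s,2s]$ with $s=2^{-j}t$. Since $\phi$ is decreasing,
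\[
\phi(2s)\leq\Big(\frac{36g\tau_x}s\Big)^{2/3}\phi(s)^{1/3}+2p_k(0)\bar u_j(x)\leq\frac14\phi(s)+\frac{Cg\tau_x}s+2p_k(0)\bar u_j(x).
\]
Iterating over $j$ proves the first bound. If $d\geq3$ the same proof applies with $k=\infty$, $g=1/\gamma_d$ and $p_\infty=0$.
\end{proof}

\section{Proofs of Lemma~\ref{UI} and Proposition~\ref{rule}}\label{sec:key}

\subsection{Uniform integrability}

We first note that for $k\geq n$ and $A\geq1$ there is a stationary field $0\leq w'\leq w$ with
\begin{equation}\label{split}
\|h_{2k}*w'\|_\infty\leq CAr(k),\qquad\IE[w_0-w_0']\leq C/A .
\end{equation}
To see this, let $\hat h(z)=E_ze^{-H/k}$, so that $h_{2k}\leq e^2\hat h$ and $\sum\hat h\leq2r(k)$. By independence, $\IE[w_0\,(\hat h*w)(0)]\leq C\sigma+Cr(k)\leq Cr(k)$. Hence $w'=w\ind_{\{\hat h*w\leq Ar(k)\}}$ satisfies the second bound. If $w'$ is restricted to a finite set, its convolution with $\hat h$ vanishes at infinity and is subharmonic off its support, and is therefore at most $Ar(k)$ everywhere. Letting the set increase gives the first bound.

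\begin{proof}[Proof of Lemma~\ref{UI}]
For $k\geq n$ let $\IM^k_w$ be the restriction of $\IM_w$ to $\{T_t^X\vee T_t^Y\leq k\}$. Note that $r(2k)\leq C\sigma k/n$. If $F=F(\tau,X)$, Lemma~\ref{cloud} with $\bar\nu=1$ gives $\IM_w^k[F]\leq C(k/n)\IQ_w[F]^{1/2}$. If $F=F(\tau,Y)$, use mass transport to start $Y$ at the origin. Apply the second moment bound of Lemma~\ref{cloud} to $w'$ and the first moment bound to $w-w'$. This gives
\[
\IM^k_w[F]\leq C\frac kn\inf_{A\geq1}\Big(A\,\IQ_1[F]^{1/2}+\frac1A\Big)\leq C\frac kn\,\IQ_1[F]^{1/4}.
\]
With Lemma~\ref{clock}, these two bounds show that
\[
\IM_w\big[2^{j-1}n<T_t^X\vee T_t^Y\leq2^jn\big]\leq C2^j\exp(-c2^{j/4}).
\]
This is summable in $j$, and both assertions follow.
\end{proof}

\subsection{Imminent meetings}

For $\theta\in(0,1)$ put $m=\theta n$. We write $\tilde o(1)$ for a quantity which tends to zero when first $n\to\infty$ and then $\theta\to0$, with the other parameters fixed. For $L\geq1$ set
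\[
u_s^L(x)=\sum_yP_y(X_s=x,T_s\leq Ln),\qquad v_s^L=u_s^L/\tau,\qquad n_L(s)=\IE[T_s\wedge Ln].
\]
For an interval $J$, we write $n(J)$ and $n_L(J)$ for the increments over $J$. By Lemma~\ref{clock}, $0\leq n(J)-n_L(J)\leq\delta_Ln$ for $J\subset[0,t]$, where $\delta_L\to0$ as $L\to\infty$.

The next lemma says that, at a given time, few pairs at distinct sites are about to meet.

\begin{lemma}\label{imminent}
Fix $L$ and $s=s(a)$, and let $h^\circ=h_m\ind_{\IZ^d\setminus\{0\}}$. Then $\IQ_w[h^\circ*u_s^L(X_s)]=\tilde o(1)\sigma$.
\end{lemma}
\begin{proof}
Let $\varrho(x)=\sum_yw_yP_y(X_s=x)$. By mass transport we must bound $\IE[\varrho(0)\,h^\circ*u^L_s(0)]$. If $a=0$ this is at most $Cr(m)\sim C\theta\sigma$, so suppose that $a>0$.

We claim that for each $\delta>0$ there are a constant $A_\delta$ and a stationary field $0\leq\varrho'\leq\varrho$ with
\begin{equation}\label{regular}
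\IE[\varrho(0)-\varrho'(0)]\leq3\delta,\qquad\|h_m*\varrho'\|_\infty\leq A_\delta\sigma,\qquad\varrho'(x)\leq A_\delta\min(\sigma,n\tau_x/s).
\end{equation}
Choose $L'\geq1$ with $\IQ_w(T_t>L'n)\leq\delta$, and take $w'$ from \eqref{split} with $k=L'n$ and $\IE[w_0-w_0']\leq\delta$. Set
\[
\varrho'(x)=\ind_{\{\varrho(x)\leq n\tau_x/(\delta s)\}}\sum_yw_y'P_y(X_s=x,T_s\leq L'n).
\]
If $w=1$, the indicator costs at most $\delta$ by Lemma~\ref{concave}. If $w=w^*$ it costs nothing, since $w^*\leq n\tau/t$ and the measure $\tau$ is invariant. The second bound in \eqref{regular} follows from \eqref{stopping}. The third follows from the second and the indicator.

Let $u'$ be the field given by \eqref{regular} for the weight $1$ and a second parameter $\delta'$. By \eqref{stopping}, $h^\circ*u_s^L\leq r((L+1)n)$. By Lemma~\ref{clock} at time $s$, $\IE\min(\sigma,n\tau_0/s)\leq C/a$. Replace $\varrho$ by $\varrho'$, then $u_s^L$ by $u'$, and use the independence of the depths at distinct sites. This gives
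\[
\IE[\varrho(0)\,h^\circ*u^L_s(0)]\leq3\delta\,r((L+1)n)+3\delta'A_\delta\sigma+CA_\delta A_{\delta'}a^{-2}r(m).
\]
Divide by $\sigma$. Let $n\to\infty$, and then let $\theta$, $\delta'$ and $\delta$ tend to zero in that order.
\end{proof}

\subsection{A law of large numbers for the flux}

\begin{lemma}\label{flux}
Fix $L$ and $\theta$. Let $\kappa=p_m$, or let $\kappa=m^{-d/2}\varphi(\cdot/\sqrt m)$ with $\varphi\geq0$ even, continuous and compactly supported. Then
\[
\frac1n\sup_{J}\Big|\int_J\kappa*v_s^L(X_s)\dd s-n_L(J)\sum_z\kappa(z)\Big|\to0
\]
in $\IQ_w$-measure, where $J$ ranges over the subintervals of $[0,t]$. The same holds with $X_s$ replaced by $X_{\min J}$.
\end{lemma}
\begin{proof}
Fix $s=s(a)$ with $a>0$ and $\psi\in C_c(\IR^d)$. In this proof constants may depend on the fixed parameters. Consider
\[
F=n^{-1-d/2}\sum_x\psi\Big(\frac x{\sqrt n}\Big)\int_0^sv_r^L(x)\dd r=n^{-d/2}\sum_yE_y\Xi,\qquad\Xi=\frac1n\int_0^{T_s\wedge Ln}\psi\Big(\frac{Z_k}{\sqrt n}\Big)\dd k .
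\]
Mass transport gives $\IE F=(n_L(s)/n)\int\psi+o(1)$. We show that $F-\IE F\to0$ in probability. Starting points with $|y|>R\sqrt n$ contribute an amount that tends to zero with $1/R$, uniformly in $\tau$ and $n$, so we may discard them.

We bound the variance by comparing two walks in the same environment with two walks in independent environments, as in \cite{BS}. Take independent $Z,Z'$ started from $y,y'$. Obtain $\tilde\tau$ from $\tau$ by resampling the depths on $Z[0,Ln]$. Then $\Xi(Z',\tilde\tau)$ is independent of $\Xi(Z,\tau)$ and has the law of $\Xi(Z',\tau)$. So the covariance of $E_y\Xi$ and $E_{y'}\Xi$ is at most $C\,\IE|\Xi(Z',\tau)-\Xi(Z',\tilde\tau)|$. Up to clock time $Ln$, the real times taken by $Z'$ in the two environments differ by at most
\[
D=\sum_{z\in Z[0,Ln]}\ell'_{Ln}(z)(\tau_z+\tilde\tau_z).
\]
By \eqref{elementary} and Lemma~\ref{clock},
\[
\sum_y\IE\min(1,D/s)\leq2r(Ln)\big(r(Ln)/\gamma+Ln\big)\IE\min(\gamma,\tau_0/s)\leq C\sigma .
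\]
On $\{D\leq\delta s\}$, the two values of $\Xi$ differ by at most $C(T'_{(1+\delta)s}-T'_{(1-\delta)s})/n$, whose mean is at most $C\delta$ by concavity of $n(\cdot)$. The variance is therefore at most $C\delta+C\sigma/(\delta n^{d/2})$, and \eqref{small} proves the assertion. Changing $\tau_0$ alters $F$ by at most $Cr(Ln)n^{-d/2}=o(1)$, so the convergence also holds in $\IQ_w$-measure.

We now pass to the kernel $\kappa$. In every environment $\int_0^\infty v_r^L(x)\dd r=Ln$. This bound controls the tails of $p_m$ and the error in the local central limit theorem, so it is enough to treat $\kappa=m^{-d/2}\varphi(\cdot/\sqrt m)$. Use a finite grid of values of $a$ together with monotonicity, and a finite grid of centres together with uniform continuity of $\varphi$. We obtain the conclusion with $X_s$ replaced by a constant $x$, uniformly in $J$ and in $|x|\leq R\sqrt n$.

Finally, cut $[0,t]$ at the successive times at which $X$ has moved a distance $\delta\sqrt n$. By Lemma~\ref{clock} and the invariance principle for $Z$, the number of pieces and $\sup_{s\leq t}|X_s|/\sqrt n$ are tight under $\IQ_w$. If $X$ stays within $R\sqrt n$ of the origin, freezing it on each piece changes the integral by at most $C_R\,n$ times the modulus of continuity of $\varphi$ at $C\delta$. Let $n\to\infty$, then $\delta\to0$, then $R\to\infty$.
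\end{proof}

\subsection{The survival rule}

\begin{proof}[Proof of Proposition~\ref{rule}]
Suppose that $X_s\neq Y_s$ and that the paths meet in $I=[s,s']$. Let $\mathsf H$ be the increment of the joint clock from $s$ to the first meeting. Define $\chi(Y,X)$ to be the fraction of the last $\min(m,\mathsf H)$ units of this increment that is contributed by $T^Y$. In all other cases set $\chi=0$. Let $\chi'=\chi\ind_{\{m<\mathsf H\leq2Ln\}}$. Part~1 is immediate.

We shall prove part~2 with errors $\tilde o(1)$, and part~3 with a further error that vanishes as $L\to\infty$. The proposition then follows by letting $\theta\to0$ and $L\to\infty$ sufficiently slowly along the sequence.

\medskip\noindent{\bf Part 3.}
Meetings with $\mathsf H>2Ln$ have $T^X_t\vee T^Y_t>Ln$. By Lemmas~\ref{clock} and~\ref{UI}, the $\IM_w$-measure of the latter event is small for large $L$. Among the remaining meetings, those with $\mathsf H\leq m$ have measure $\tilde o(1)$, by Lemma~\ref{imminent}. Also, considering the time that $Z$ spends at $0$ during $[m,(2L+1)n]$ gives
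\[
\sup_zP_z(m<H\leq2Ln)\leq\frac{C(2L+1)n\,m^{-d/2}}{G_n(0)},
\]
which tends to zero by \eqref{small}.

\medskip\noindent{\bf Part 2: the lower bound.}
Fix $\delta\in(0,1)$. The local central limit theorem bounds $G_m/m$ from below by a rescaled mixture of Gaussian densities. By \eqref{lastexit}, we can therefore choose $\varphi$ as in Lemma~\ref{flux}, depending only on $\delta$ and supported in some set $\{0<|x|\leq R\}$, such that $\kappa=m^{-d/2}\varphi(\cdot/\sqrt m)$ satisfies
\[
\gamma\kappa\leq h_m/m,\qquad\sum_z\kappa(z)\geq1-\delta
\]
for large $n$.

Divide $I$ into $K_1$ intervals $I_j$, and each of these into $K_2$ intervals $J$, with equal increments of $n(\cdot)$. Let $\cF_j$ be generated by $\tau$ and by $X$ up to the end of $I_j$, with $\cF_0$ corresponding to time $s$. For each $J$ let $B_J$ be the ball of radius $(R+1)\sqrt m$ about $X_{\min J}$. Call $r\in J$ \emph{regular} if
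\begin{equation}\label{reg}
T_r^X-T^X_{\min J}\leq m,\qquad|X_r-X_{\min J}|\leq\sqrt m,\qquad\sum_{y\in B_J}\int_Jv^L_{r'}(y)\dd r'\leq C_\delta m^{d/2}n(J).
\end{equation}
Here $C_\delta$ is chosen, using Lemma~\ref{flux}, so that the last condition holds for all $J$ outside a set of measure $o(1)$. Constants $C_\delta$ will not depend on $L,\theta,K_1$ or $K_2$.

Let $\zeta_r$ be the first meeting time of $X$ and $Y$ in $[r,\infty)$, and $A_r$ the event that the joint clock advances by at most $m$ during $[r,\zeta_r]$. Define
\[
\hat\chi_J=\int_J\ind_{\{r\text{ regular},\,T_r^Y\leq Ln\}}\,\frac{\gamma\kappa}{h_m}(Y_r-X_r)\,\ind_{A_r}\dd T_r^Y .
\]
For $J\subset I_j$, define $\tilde\chi_J$ by the same integral restricted to those $r$ for which
\[
\text{(i) the paths do not meet in }[s,r],\qquad\text{(ii) }\zeta_r\in I_j,\qquad\text{(iii) }T^Y_{\zeta_r}-T_r^Y\geq\delta m .
\]
Since $\gamma\kappa/h_m\leq1/m$, we have $\sum_J\tilde\chi_J\leq\chi$. Put $\tilde\Lambda_J=\sum_yE_y[\tilde\chi_J\mid X]$ and $\tilde\Lambda_j=\sum_{J\subset I_j}\tilde\Lambda_J$, where $Y$ starts from $y$ at time $0$. Define $\hat\Lambda_j$ in the same way. Then $\Lambda\geq\sum_j\tilde\Lambda_j$, and $\tilde\Lambda_j$ is $\cF_j$-measurable by (ii). We make three estimates.

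\emph{Conditional means.} Given the past, $A_r$ has probability $h_m(Y_r-X_r)$. So $\hat\Lambda_j$ has the same conditional mean given $\cF_{j-1}$ as
\[
V_j=\gamma\int_{I_j}\ind_{\{r\text{ regular}\}}\,\kappa*v_r^L(X_r)\dd r .
\]
For fixed $\theta$, the number of intervals $J$ in which one of the first two conditions of \eqref{reg} fails is tight, uniformly in $K_2$. This follows from Lemma~\ref{clock} and the invariance principle for $Z$. Lemma~\ref{flux} therefore gives
\begin{equation}\label{compensator}
\lim_{K_2\to\infty}\limsup_{n\to\infty}\ \sigma^{-1}\,\IQ_w\big[\big((1-\delta)\gamma n_L(I_j)-V_j\big)^+\big]=0 .
\end{equation}

\emph{The cost of the restrictions.} After a pair has met, the rest of $\sum_J\hat\chi_J$ has conditional mean at most $Ln\gamma\|\kappa\|_\infty$, which is $o(1)$ by \eqref{small}. As $\IM_w[1]\leq C$, restriction (i) costs $o(\sigma)$ in mean. If (ii) fails, then at the end of $I_j$ the walks are at distinct sites, $T^Y\leq(L+1)n$, and they meet within $m$ further units of the joint clock. The times $r$ concerned have total weight at most one. By Lemma~\ref{imminent}, restriction (ii) costs $\tilde o(1)\sigma$, uniformly in $K_2$. Given (i) and (ii), restriction (iii) removes weight at most $\delta$ from each pair that meets. Thus
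\begin{equation}\label{cost}
\sum_j\IQ_w[\hat\Lambda_j-\tilde\Lambda_j]\leq(C\delta+\tilde o(1))\sigma .
\end{equation}

\emph{Second moments.} Fix $J$ and condition on $\tau$ and on $X$ up to $\min J$. If the last condition in \eqref{reg} fails, then $\tilde\Lambda_J=0$. Otherwise, launch walks from $(y,r)\in B_J\times J$ with intensity $m^{-1}v_r^L(y)\dd r$, and let $\nu$ be the intensity of the places and times at which their clocks have advanced by $\delta m$. Then
\[
\|\bar\nu\|_\infty\leq m^{-1}\|p_{\delta m}\|_\infty\,C_\delta m^{d/2}n(J)\leq C_\delta\,n(J)/m .
\]
By (iii) and the first condition in \eqref{reg}, $\tilde\Lambda_J$ is at most the variable $M$ of Lemma~\ref{cloud}, with $k=2m$ and with $X$ started at time $\min J$. Its $L^2$ norm is thus at most $C_\delta n(J)r(4m)/m\leq C_\delta\gamma n(J)$. By Minkowski's inequality, $\|\tilde\Lambda_j\|_{L^2(\IQ_w)}\leq C_\delta\sigma/K_1$. Orthogonality of martingale increments now gives
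\begin{equation}\label{martingale}
\Big\|\sum_j\big(\tilde\Lambda_j-E[\tilde\Lambda_j\mid\cF_{j-1}]\big)\Big\|_{L^2(\IQ_w)}\leq C_\delta\sigma K_1^{-1/2}.
\end{equation}

Combining \eqref{compensator}, \eqref{cost} and \eqref{martingale}, we have
\[
\IQ_w\big[(|I|-\Lambda/\sigma)^+\big]\leq C\delta_L+C\delta+C_\delta K_1^{-1/2}+\tilde o(1).
\]
The left side does not depend on $K_1$, $\delta$ or $L$, so it is $\tilde o(1)$.

\medskip\noindent{\bf Part 2: the upper bound.}
Let $w=1$. In view of the lower bound, it suffices to show that $\IQ_1[\Lambda]\leq(|I|+\tilde o(1))\sigma$. By part~1 and mass transport, $2\IQ_1[\Lambda]/\sigma$ is the $\IM_1$-measure of the pairs which are apart at time $s$ and meet in $I$.

Fix $\eps>0$. \emph{Retire} a walk $X$ at the first time $r\in I$ at which
\[
T_r^X\geq Ln\qquad\text{or}\qquad\int_s^rp_m*v^L_{r'}(X_{r'})\dd r'\geq(|I|+\eps)n .
\]
By Lemmas~\ref{clock}, \ref{flux} and~\ref{UI}, pairs with a member that retires in $I$ have $\IM_1$-measure at most $\eps$, for large $L$ and $n$.

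Consider a pair that is apart and not retired at time $s$. Let $\zeta$ be the earliest of its first meeting in $I$, the two retirement times, and $s'$. Since $\Delta G_m=p_m$ away from the origin, Dynkin's formula gives, conditionally on the state at time $s$,
\[
G_m(0)P(X_\zeta=Y_\zeta)\leq G_m(X_s-Y_s)+E\int_s^\zeta p_m(X_r-Y_r)\,(\mathrm dT_r^X+\mathrm dT_r^Y).
\]
Sum over the starting point of $Y$ and average. By \eqref{lastexit} and Lemma~\ref{imminent}, the first term on the right contributes $\tilde o(1)\sigma G_m(0)$. The integral against $T^Y$ contributes at most $(|I|+\eps)n$, by the definition of retirement. By mass transport, so does the integral against $T^X$. Since $n/G_m(0)\sim\sigma$, we obtain
\[
2\IQ_1[\Lambda]/\sigma\leq2|I|+3\eps+\tilde o(1),
\]
and $\eps$ was arbitrary.
\end{proof}

\section{Completing the proofs}\label{sec:end}

\subsection{Proof of Theorem~\ref{main}}

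By Lemma~\ref{clock} we may replace $S(t)$ by $\sigma$. Since $\eta_t^q\subset\eta_t$, Proposition~\ref{sparse} gives $\liminf\sigma\rho(t)\geq\lambda/(1+\lambda)$ for every $\lambda$. Hence $\liminf\sigma\rho(t)\geq1$.

For the upper bound fix $\eps\in(0,1)$. Apply Theorem~\ref{apriori} at time $\eps t$ with $k=n$. As $G_n(0)\leq1/\gamma$ and $w_0^*/\sigma=\min(1,\tau_0/(\gamma t))$, we get
\[
P(0\in\eta_{\eps t})\leq\frac{Cw_0^*}{\eps\sigma}+\mathcal E,\qquad\IE\mathcal E\leq Cn^{-d/2}=o(1/\sigma).
\]
At time $\eps t$ start a copy of $\eta^q$, driven by the same arrows as $\eta$. A site that is occupied at time $(1+\eps)t$ by $\eta$, but not by this copy, is the endpoint of a path from $\eta_{\eps t}$ which has avoided the copy throughout. Until it meets the copy, such a path is an independent trap walk. Mass transport therefore gives
\[
\rho((1+\eps)t)\leq\IE f_t(0)+\frac{C}{\eps\sigma}\,\IQ_{w^*}(U)+o(1/\sigma).
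\]
By Propositions~\ref{sparse} and~\ref{avoid},
\[
\limsup\sigma\rho((1+\eps)t)\leq1+\frac{C}{\eps(1+\lambda)},
\]
and we may let $\lambda\to\infty$. Apply this to the sequence of times $t/(1+\eps)$. By concavity $n(t/(1+\eps))\geq n/(1+\eps)\to\infty$ and $\sigma(t/(1+\eps))\geq\sigma/(1+\eps)$. So $\limsup\sigma\rho(t)\leq1+\eps$, which proves part~1.

Since $P(0\in\eta_t)\geq f_t(0)$, we have
\[
\IE|\sigma P(0\in\eta_t)-u_t(0)|\leq\sigma\big(\rho(t)-\IE f_t(0)\big)+\IE|\sigma f_t(0)-u_t(0)|\to\frac2{1+\lambda},
\]
and part~2 follows. Finally $\IE f_t(0)=\IE[1-e^{-qN_t}]$, so that
\[
\IE\big[e^{-\lambda N_t/\sigma}\mid N_t>0\big]=1-\frac{\IE f_t(0)}{\rho(t)}\to\frac1{1+\lambda}.
\]
This is part~3.\hfill$\Box$

\subsection{Proofs of the corollaries}

The two densities in Corollary~\ref{annihilating} are $\IE[1-(1-p)^{N_t}]$ and $\frac12\IE[1-(1-2p)^{N_t}]$. Given $N_t>0$, we have $N_t\to\infty$ in probability, so they are asymptotic to $\rho(t)$ and $\rho(t)/2$.

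For Corollary~\ref{bouchaud} it remains to compute $S(t)$. The stable limit of the clock is known \citep{BC}; we include a short derivation to fix the constant. The variable $\gamma(k)\ell_k(0)$ has bounded mean and converges in law to a standard exponential \citep{ET}. Decomposing at the first visit to each site,
\[
E\sum_z\ell_k(z)^\alpha=E\ell_k(0)^\alpha+\int_0^kE[\ell_{k-j}(0)^\alpha]\,\gamma(j)\dd j\sim\Gamma(1+\alpha)\,k\gamma(k)^{1-\alpha}.
\]
The sum itself has the same asymptotics in probability. Indeed, it is at most the sum of the corresponding i.i.d.\ quantities for $K$ stretches of duration $k/K$, and this upper bound has asymptotically the same mean. By H\"older's inequality and the second moment bound for the range, its variance is asymptotically at most $C/K$ times its squared mean. Now let $K\to\infty$.

Put $b_t=t^\alpha\gamma(t^\alpha)^{\alpha-1}$, so that $b_t=o(t)$ and $\gamma(b_t)\sim\gamma(t^\alpha)$. Since $1-\IE e^{-x\tau_0}\sim\Gamma(1-\alpha)x^\alpha$ as $x\to0$, conditioning on $Z$ gives, for $y,\lambda>0$,
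\[
\IE\exp\Big(-\frac\lambda t\sum_z\ell_{yb_t}(z)\tau_z\Big)\to\exp\big(-y\,\Gamma(1-\alpha)\Gamma(1+\alpha)\lambda^\alpha\big).
\]
Thus $T_t/b_t$ converges in law to the passage time above $1$ of a stable subordinator, whose mean is $1/(\Gamma(1-\alpha)\Gamma(1+\alpha)^2)$. The variables $T_t/n$ have mean one and are uniformly integrable by Lemma~\ref{clock}. So $n=O(b_t)$, and the means of $T_t/b_t$ converge as well. Consequently
\[
S(t)\sim n\gamma(n)\sim\frac{(t\,\gamma(t^\alpha))^\alpha}{\Gamma(1-\alpha)\Gamma(1+\alpha)^2},
\]
and Corollary~\ref{bouchaud} follows from Theorem~\ref{main}.\hfill$\Box$

\end{document}
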